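# Heavy polaron in the critical Bose gas to all orders in the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time Green's function of an infinitely heavy impurity in an ideal Bose gas at its condensation point, for $2<D<4$ and any boson–impurity scattering length. The energy and damping are given by one integral, which remains finite where the $1/N$ result diverges. At three-dimensional unitarity the damping is exactly $\pi T/8$. For an impurity at rest we prove that the infrared logarithms sum to a factor $\exp[-c\ln^3(t/\ln t)]$ with universal $c$. The Green's function therefore has neither a pole nor an algebraic branch point at the polaron energy. Motion of an attractive impurity restores the pole for $D\ge3$ and produces a power law with exponent $(3-D)^2/4$ for $D<3$.

## 1. Introduction

Near the Bose–Einstein condensation temperature an impurity couples to strong long-wavelength density fluctuations, and ordinary perturbation theory fails [1]. This region has been studied by diagrammatic and variational methods [2–4] and in experiments [5,6]. The critical point itself was addressed by Pastukhov [7], who used the $1/N$ expansion to find the polaron energy and damping to second order in the boson–impurity coupling $\tilde g$. The residue and effective mass were found to diverge logarithmically. Assuming that these logarithms exponentiate, he proposed a branch point of the Green's function with a non-universal exponent. That calculation requires the boson–impurity scattering length $\tilde a$ to be comparable with the boson–boson one, $a$. Its damping and exponents diverge when $a\to0$ at fixed $\tilde a$.

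The limit $|\tilde a|\gg a$ is the one approached near a Feshbach resonance. For an infinitely heavy impurity in an ideal gas the Green's function is an exactly known determinant [8,9], which reproduces the main features of measured spectra [6]. At criticality this determinant has been evaluated numerically. To our knowledge, analytic results for it are confined to zero temperature [9], the Boltzmann limit [6], and the term linear in the occupation numbers [10]. Here we derive its critical asymptotics to all orders in $\tilde g$. For this model, that removes both the weak-coupling restriction and the exponentiation assumption of [7].

## 2. Model and method

We put $\hbar=k_B=1$ and $\nu=D/2-1\in(0,1)$. The bosons have energy $\varepsilon_k=k^2/2m$, density $n$ and occupation numbers $n_B(\varepsilon)=1/(e^{(\varepsilon-\mu)/T}-1)$ with $\mu\le0$. The critical point is $\mu=0$. The impurity mass is infinite and its velocity $v$ is fixed. Apart from the free phase and the factor $-i\theta(t)$, its retarded Green's function is

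$$\mathcal G(t)=\langle e^{iH_0t}e^{-iHt}\rangle ,$$

where $H$ and $H_0$ are the bath Hamiltonians in the impurity frame, with and without the contact interaction.

The density of states is $\rho(\omega)=c_D\omega^\nu$, with $c_D=(m/2\pi)^{D/2}/\Gamma(D/2)$. The boson–impurity $T$-matrix is

$$\mathcal T^{-1}(\omega)=-\frac{\pi c_D}{\sin\pi\nu}\,d_0(\omega),\qquad d_0=b+(-\omega-i0)^\nu,\qquad b=-\frac{\sin\pi\nu}{\pi c_D\tilde g}. \tag{1}$$

Thus $b>0$ is attraction, $b=0$ is unitarity, and $b<0$ is the repulsive side, which has a two-body bound state. In three dimensions $\tilde g=2\pi\tilde a/m$.

A Galilean boost transfers the velocity to the occupation numbers. Only $\bar n(\omega)$ enters, the angular average of $n_B(\varepsilon_{{\bf k}+m{\bf v}})$ at $\varepsilon_k=\omega$. For non-integer $D$ the angular weight is $\sin^{D-2}\vartheta$. Define

$$f(\omega)=2\sin(\pi\nu)\,\theta(\omega)\,\omega^\nu\bar n(\omega),\qquad d=d_0-if .$$

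Then $d/d_0=1+\bar n\,(1-e^{2i\delta})$ for $\omega>0$, where $\delta=-\arg d_0$ is the scattering phase.

Let $W_t(\sigma)$ be the operator on $L^2(0,t)$ with kernel $\hat\sigma(s-s')$, where

$$\hat\sigma(s)=\int\frac{d\omega}{2\pi}\,\sigma(\omega)e^{-i\omega s}.$$

Symbols $\sigma$ analytic in the upper half-plane give causal (Volterra) operators, which multiply as their symbols do. Integrable symbols give trace-class operators.

Klich's formula [8,9] reads $\mathcal G^{-1}=\det[1+\hat n(1-e^{ih_0t}e^{-iht})]$, where $h_0$, $h$ and $\hat n$ are the one-particle Hamiltonians and occupation operator. Summing the Born series gives

$$1-e^{ih_0t}e^{-iht}=iBW_t(\mathcal T)B^\dagger,\qquad Bu=\int_0^t ds\,u(s)\,e^{ih_0s}|{\bf r}=0\rangle .$$

Since $B^\dagger\hat nB=W_t(2\pi\rho\bar n)$, a cyclic permutation yields

$$\mathcal G(t)=\frac1{\Delta[d]},\qquad \Delta[\sigma]=\det\big[1+W_t(1/d_0)W_t(\sigma-d_0)\big]. \tag{2}$$

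Determinants of this type are familiar from the Fermi-edge problem [11], where the Szegő and Fisher–Hartwig theorems [12,13] apply. The critical Bose problem lies outside their scope. At $\mu=v=0$ the function $f$ behaves as $\omega^{\nu-1}$ on one side of the origin and vanishes on the other, so $\ln d$ has an infinite jump.

We smooth $\ln d$ on a scale $w\sim(\ln t)/t$, evaluate the smoothed determinant by the Borodin–Okounkov identity [14,15], and bound the effect of the smoothing. Cutting off the Szegő sum is an old heuristic [12,16]. The appendices supply the error bounds and the correct cutoff for the present singularity.

## 3. Results

Under logarithms, energies are measured in units of $T$, times in $1/T$ and velocities in $\sqrt{T/m}$. Error terms may be complex, and their constants depend on the parameters held fixed.

### 3.1. $2<D<4$

For every $b$, every $v$ and every $\mu\le0$, as $t\to\infty$,

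$$\boxed{\;\mathcal G(t)=\exp\Big[-\kappa t-\frac{\alpha^2}{12\pi^2}\ln^3\frac{t}{\ln t}+O(\ln^2t)\Big]\;} \tag{3}$$

The damping $\Gamma_f$ and energy $E_f$ are given by

$$\kappa=\Gamma_f+iE_f=\int_0^\infty\frac{d\omega}{2\pi}\ln\Big[1+\bar n(\omega)\big(1-e^{2i\delta(\omega)}\big)\Big], \tag{4}$$

and

$$\alpha=\begin{cases}(4-D)/2,&\mu=v=0,\ b\ne0,\\ 1,&\mu=v=0,\ b=0,\\ 0,&\text{otherwise.}\end{cases}$$

The proof is in Appendices A–C. Equation (4) is the bosonic counterpart of the Szegő formula in [11]. To first order in $\bar n$ it reduces to the two-body result [6].

Consider the critical impurity at rest. By (3), $\mathcal G(t)e^{\kappa t}$ decreases faster than every power of $t$ but more slowly than any exponential. Hence $\int_0^\infty e^{i\omega t}\mathcal G(t)\,dt$ converges absolutely precisely for ${\rm Im}\,\omega\ge-\Gamma_f$, and all its derivatives are bounded in that closed half-plane. There is no pole at $\omega=E_f-i\Gamma_f$, and no algebraic branch point with any finite exponent. Away from unitarity, the coefficient of the cubic logarithm depends only on $D$.

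At unitarity $e^{2i\delta}=e^{2\pi i\nu}$, and for $\mu=v=0$ the integral (4) gives

$$\kappa=\frac T{2\pi}\Big[\frac{\pi^2}6-{\rm Li}_2(e^{2\pi i\nu})\Big],\qquad \Gamma_f=\frac{\pi}{8}(D-2)(4-D)\,T. \tag{5}$$

The critical spectrum is non-analytic in the velocity. For every $b$,

$$\kappa(v)-\kappa(0)=\frac{4-D}{2\pi D}\,mv^2\ln\frac1v+O(v^2). \tag{6}$$

The logarithm appears only in the damping, and its coefficient is independent of coupling and temperature.

For attraction ($b>0$) we can also describe how the quasiparticle disappears. If $\mu<0$, or if $v\neq0$ and $D\ge3$, then

$$\lim_{t\to\infty}\mathcal G(t)e^{\kappa t}=Z=\exp\Big[-\int_0^\infty ds\,s\,\hat\ell(s)\hat\ell(-s)\Big]\ne0,\qquad \ell=\ln d. \tag{7}$$

The leading singularity is then that of a simple pole. Put $\epsilon=|\mu|$ when $v=0$, and $\epsilon=mv^2/2$ when $\mu=0$ and $D\ge3$. As $\epsilon\to0$,

$$\ln Z=-\frac{(4-D)^2}{24\pi^2(D-2)}\ln^3\frac1\epsilon+O(\ln^2\epsilon). \tag{8}$$

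Equations (7) and (8) are proved in Appendix D, and (6) in Appendix E.

### 3.2. $2<D<3$

At $\mu=v=0$ and weak coupling of either sign (Appendix E),

$$\kappa-in\tilde g=\frac{(2\pi i c_D\tilde gT)^{2/(4-D)}}{2\sin[2\pi/(4-D)]}\,[1+o(1)]. \tag{9}$$

The corresponding correction in [7] diverges as a negative power of $a$. Equation (9) shows that impurity scattering supplies its own infrared cutoff. The correction has a fractional power of $\tilde g$, so no finite order of perturbation theory gives it.

In these dimensions motion does not restore the pole. For $b>0$, $\mu=0$ and $v\ne0$ (Appendix D),

$$\mathcal G(t)=\exp\Big[-\kappa t-\frac{(3-D)^2}{4}\ln t+O(1)\Big]. \tag{10}$$

This is a power law of the kind proposed in [7], with an exponent independent of coupling and velocity.

### 3.3. $D=3$

For $\mu=v=0$, with $x=\tilde a\sqrt{2mT}$, Eq. (4) becomes

$$\kappa=\frac T{2\pi}\int_0^\infty du\,\ln\frac{1+ix\sqrt u\,\coth(u/2)}{1+ix\sqrt u}. \tag{11}$$

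The coefficient of the cubic logarithm in (3) is $1/48\pi^2$ at any finite non-zero $\tilde a$, and $1/12\pi^2$ at unitarity. At weak coupling (Appendix E),

$$\Gamma_f=\frac4\pi m\tilde a^2T^2\ln\frac{e}{2|x|}+o(\tilde a^2),\qquad E_f=n\tilde g-2m\tilde a|\tilde a|T^2+o(\tilde a^2). \tag{12}$$

For comparison, the damping of [7] at $N=1$ and infinite mass is $(4/\pi)m\tilde a^2T^2\ln(1/an^{1/3})$. The prefactors agree. Equation (12) removes the divergence at $a\to0$ and fixes the constant under the logarithm. Its non-analytic energy shift has no counterpart in [7], where the second-order shift vanishes at infinite mass. In that limit the exponent of [7] is $\eta_z=-2(\tilde a/a)^2/(\pi^4N)$. It tends to $-\infty$ as $a\to0$, in line with the faster-than-power decay in (3).

The modulus of the fraction in (11) is at most $\coth(u/2)$. Therefore

$$\Gamma_f\le\frac{\pi T}8 ,$$

with equality at unitarity, where $E_f=0$. This is an exact example of a width linear in temperature, the behaviour observed for mobile resonant impurities in [5].

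Finally, for $\tilde a<0$, Eq. (8) gives $\ln Z\simeq-\ln^3(1/v)/3\pi^2$ at criticality. Since $|\mu|\propto(T-T_c)^2$, the same law holds at rest with $v$ replaced by $(T-T_c)/T_c$.

## 4. Conclusions

We have obtained the energy, damping and infrared structure of the heavy critical Bose polaron at all couplings. At rest the usual alternatives, a pole or a power law, are both replaced by a universal cubic-logarithm law. Its coefficient is small, so the law mainly concerns the analytic structure of the Green's function, while (4) is the more accessible prediction for spectroscopy.

The results are exact for infinite impurity mass and vanishing boson–boson interaction. We have not treated recoil or screening by boson repulsion, either of which may change the behaviour at the longest times. In particular, the exponents proposed in [7] for finite mass and $\tilde a\sim a$ are neither proved nor disproved here.

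## 5. Appendices

Throughout, $L=\ln t$, and $c$ and $C$ denote positive constants independent of $t$ and of the smoothing width $w$. We take $b\ge0$ until the end of Appendix C.

### 5.1. Appendix A: Properties of the symbol

For $\mu<0$ the function $\bar n$ is smooth. For $\mu=0$ the difference $n_B(\varepsilon)-T/\varepsilon$ is smooth. With $\omega_v=mv^2/2$, the angular average of $T/\varepsilon_{{\bf k}+m{\bf v}}$ is

$$\frac{T}{(\sqrt\omega+\sqrt{\omega_v})^2}\;{}_2F_1\Big(1,\frac{D-1}2;D-1;\frac{4\sqrt{\omega\omega_v}}{(\sqrt\omega+\sqrt{\omega_v})^2}\Big). \tag{13}$$

For $v\ne0$, the hypergeometric connection formula gives, near $y=\omega-\omega_v=0$,

$$\bar n=a_1(y)+a_2(y)|y|^{D-3}. \tag{14}$$

Here $a_1,a_2$ are smooth, $a_2(0)\ne0$, and $\ln(1/|y|)$ replaces the power when $D=3$.

Let $\ell=\ln d$, $\ell_0=\ln d_0$ and $\chi=\ell-\ell_0$, so that $\kappa=\int\chi\,d\omega/2\pi$. Let $r$ be the distance from $\omega$ to $\{0,\omega_v\}$. We have $-\pi\max(\nu,\frac12)\le\arg d\le0$ and $|d|^2\ge|d_0|^2+f^2$. Together with (1) and (14), this gives the following properties.

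- **(P1)** The values of $d$ lie in a sector of opening less than $\pi$. Also $c\min(1,|\omega|^\nu)\le|d_0|\le|d|\le C(1+r^{-\beta}+|\omega|^\nu)$ for some $0<\beta<1$.
- **(P2)** $|\ell^{(j)}|\le Cr^{-j}$ for $j=1,2$. The function $\ell_0$ is analytic in the upper half-plane, where $|\ell_0^{(j)}|\le C|\omega|^{-j}$.
- **(P3)** $\chi$ vanishes for $\omega<0$ and decays exponentially, with its derivatives, as $\omega\to+\infty$. Its imaginary part has bounded variation.

Suppose a function $u$ satisfies $|u^{(j)}(y)|\le\varphi(|y|)|y|^{-j}$ for $j=1,2$ and $y\neq 0$, with $\varphi$ bounded. Integration by parts gives

$$2\pi is\,\hat u(s)=u(1/|s|)-u(-1/|s|)+\int_{|ys|<1}u'(e^{-iys}-1)\,dy+\int_{|ys|>1}u'e^{-iys}dy .$$

Integrating the last term by parts once more, we find

$$\big|2\pi is\,\hat u(s)-u(1/|s|)+u(-1/|s|)\big|\le C\int_0^\infty\varphi(y)\min\Big(|s|,\frac1{|s|y^2}\Big)dy. \tag{15}$$

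Apply this near each singular point of $\ell$, using a smooth partition of unity. As $\omega\to0^+$, the ratio $|d(\omega)/d(-\omega)|$ is of order $\omega^{-\alpha}$, with $\alpha$ as in (3). The singularity (14) is even to leading order. Hence, for large $|s|$,

$$2\pi is\,\hat\ell(s)=\alpha\ln|s|+O(1). \tag{16}$$

Applied to $\chi$ and $\omega\chi$, the same estimate gives

$$|s\hat\chi(s)|+|s\hat\chi'(s)|\le C\ln(2+|s|). \tag{17}$$

Near $s=0$ the product $s\hat\ell(s)\hat\ell(-s)$ is bounded. Indeed, $\hat\ell_0$ vanishes for $s<0$, while $\hat\chi$ and $s\hat\ell_0$ are bounded. The last fact holds because $\ell_0'-\nu/(\omega+i)$ is integrable for $b\ne0$, and $\ell_0'=\nu/(\omega+i0)$ for $b=0$.

### 5.2. Appendix B: Determinant of the smoothed symbol

Let $1/t\le w\ll1$. Define $\tilde\ell$, $\tilde\ell_0$ and $\tilde\chi$ by convolution with the Gaussian whose Fourier multiplier is $e^{-w^2s^2/2}$. Put $\tilde d=e^{\tilde\ell}$ and $\tilde d_0=e^{\tilde\ell_0}$. Split $\tilde\chi=\chi_++\chi_-$ into its Fourier components with $s>0$ and $s<0$, and let $\phi=\chi_+-\chi_-$.

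Choose $M\ge1$ such that, for $j=1,2$ and on every horizontal line in the strip $0\le{\rm Im}\,\omega\le w$,

$$\begin{gathered}|{\rm Re}\,\phi|\le M,\qquad|\phi'|\le M/w,\qquad\|(1+|\omega|)\phi^{(j)}\|_2\le Mw^{1/2-j},\\ e^{-M}\le|\tilde d_0|\le e^M(1+|\omega|)^\nu,\qquad|\tilde\ell_0^{(j)}|\le M(|\omega|+w)^{-j}.\end{gathered} \tag{18}$$

One may take $M=CL$. The second line follows from (P1) and (P2). The bounds on derivatives of $\phi$ follow from (17) and Plancherel's theorem. On the real axis ${\rm Re}\,\phi$ depends only on ${\rm Im}\,\chi$, and

$$|{\rm Re}\,\phi|\le\int|\widehat{{\rm Im}\,\chi}(s)|\,e^{-w^2s^2/2}ds\le CL \tag{19}$$

by (P3). The bound on $\phi'$ extends this to the strip.

We claim that, whenever the error term is small,

$$\ln\Delta[\tilde d]=\kappa t+\int_0^\infty ds\,s\,\hat\ell(s)\hat\ell(-s)e^{-w^2s^2}+O(e^{CM-wt}). \tag{20}$$

*Reduction to bounded symbols.* The function $\tilde d_0/d_0-1$ is integrable and causal, so $\det W_t(\tilde d_0/d_0)=1$. Thus

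$$\Delta[\tilde d]=\det[1+W_t(1/\tilde d_0)W_t(\tilde d-\tilde d_0)].$$

Multiply both $\tilde d_0$ and $\tilde d$ by $(1-i\omega/\Lambda)^{-\nu}$. The bounds (18) hold uniformly in $\Lambda\ge1$. As $\Lambda\to\infty$, the first operator in the determinant converges strongly and the second in trace norm. The integral in (20) changes by $O(1/\Lambda)$. It therefore suffices to prove (20) with this cutoff in place.

*Factorization.* We follow the operator proof of the Borodin–Okounkov identity [15]. Let $W(\sigma)$ denote the operator on the half-line $s>0$. Let $P$, $Q$ and $P_-$ project onto $(0,t)$, $(t,\infty)$ and $(-\infty,0)$. Put

$$X=W(\tilde\ell_0+\chi_+),\qquad Y=W(\chi_-),\qquad R=e^{-X}e^Ye^Xe^{-Y}.$$

Then $W(\tilde d)=e^Ye^X=e^XRe^Y$, and causality gives

$$W_t(1/\tilde d_0)W_t(\tilde d)=e^{W_t(\chi_+)}\,(PRP)\,e^{W_t(\chi_-)} .$$

We use three standard identities:

- $\det(e^Ue^V)=e^{{\rm tr}(U+V)}$ when $U+V$ is trace class;
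- $\det R=e^{{\rm tr}[Y,X]}$ when $[Y,X]$ is trace class;
- Jacobi's identity $\det PRP=\det R\,\det QR^{-1}Q$.

The first contributes ${\rm tr}\,W_t(\tilde\chi)=\kappa t$ to $\ln\Delta$. The commutator $[Y,X]$ is a product of two Hilbert–Schmidt Hankel operators, and its trace is the integral in (20), with the cutoff. With $\psi=\tilde\ell_0+\phi$ we have $R^{-1}=W(e^{-\psi})W(e^\psi)$, so

$$QR^{-1}Q=Q-K,\qquad K=(Qe^{-\psi}P_-)(P_-e^\psi Q).$$

Here $e^{\pm\psi}$ act as Fourier multipliers on the whole line.

*Remainder.* The squared Hilbert–Schmidt norms of the two factors of $K$ are $\int_t^\infty(s-t)|\widehat{e^{\mp\psi}}(\pm s)|^2ds$. Apply Plancherel's theorem on the real axis to the first factor, and on the line ${\rm Im}\,\omega=w$ to the second. This gives

$$\|K\|_1\le Ct^{-2}e^{-wt}\,\|(e^{-\psi})'\|_{L^2(\mathbb R)}\,\|(e^\psi)''\|_{L^2(\mathbb R+iw)}.$$

By (18), the two norms are at most $e^{CM}w^{-1/2}$ and $e^{CM}w^{-3/2}$. Hence $\|K\|_1\le e^{CM-wt}$, which proves (20).

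### 5.3. Appendix C: Proof of Eq. (3)

Take $w=AL/t$, with $A$ so large that the error in (20) is $o(1)$. By (16), the integral in (20) equals

$$\frac{\alpha^2}{4\pi^2}\int_1^{1/w}\frac{\ln^2s}{s}\,ds+O(L^2)=\frac{\alpha^2}{12\pi^2}\ln^3\frac t{\ln t}+O(L^2).$$

It remains to show that $\ln\Delta[d]-\ln\Delta[\tilde d]=O(L^2)$.

*Interpolation.* Put $d_\lambda=\exp[(1-\lambda)\ell+\lambda\tilde\ell]$ for $0\le\lambda\le1$, and $p=|d_\lambda|$. Averaging preserves the range of ${\rm Im}\,\ell$, so every $d_\lambda$ lies in the sector of (P1). We define the unbounded operators $W_t(d_\lambda)$ by their sectorial quadratic forms. Causality gives $W_t(d_0)^{-1}=W_t(1/d_0)$. The operator $W_t(1/d_0)$ maps into the form domain because truncation to $(0,t)$ is bounded on the Sobolev space $H^{\nu/2}$.

By (P1), $p\ge ct^{-\nu}$ for $|\omega|\ge1/t$. A function supported in $(0,t)$ has at most a fraction $1/\pi$ of its squared norm at $|\omega|<1/t$. Consequently $W_t(p)\ge ct^{-\nu}$.

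After a constant phase rotation, $W_t(d_\lambda)=W_0^{1/2}(1+iB_0)W_0^{1/2}$, with $B_0$ self-adjoint and $W_0\ge cW_t(p)$. In particular $W_t(d_\lambda)$ is invertible. With $e_\omega(s)=e^{-i\omega s}$,

$$\partial_\lambda\ln\Delta[d_\lambda]=\int\frac{d\omega}{2\pi}(\tilde\ell-\ell)\,d_\lambda\,\langle e_\omega,W_t(d_\lambda)^{-1}e_\omega\rangle .$$

Since $\|(1+iB_0)^{-1}\|\le1$, it follows that

$$|\partial_\lambda\ln\Delta[d_\lambda]|\le C\int|\ell-\tilde\ell|\,\mathcal N\,d\omega,\qquad \mathcal N(\omega)=\frac{p(\omega)}{2\pi}\langle e_\omega,W_t(p)^{-1}e_\omega\rangle. \tag{21}$$

The smoothing error satisfies

$$|\ell-\tilde\ell|\le C\,\frac{L+\ln_+(w/r)}{1+r^2/w^2}. \tag{22}$$

For $r\le2w$ this follows from $|\ell|\le C(1+|\ln r|)$. For $r>2w$, use Taylor's formula and (P2) for displacements below $r/2$, and the Gaussian tail for larger ones.

*Counting estimate.* For $\omega_*\in\{0,\omega_v\}$ and $y>0$,

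$$\int_{|\omega-\omega_*|\le y}\mathcal N\,d\omega\le C(ty+L). \tag{23}$$

To see this, note that the left side is the squared Hilbert–Schmidt norm of the contraction

$$u\mapsto\sqrt{p/2\pi}\,\langle e_\omega,W_t(p)^{-1/2}u\rangle,\qquad|\omega-\omega_*|\le y .$$

Consider the subspace on which $W_t(p)^{-1/2}u$ is orthogonal to $s^je^{-i\omega_*s}$ for all $j<J$. Its orthogonal complement has dimension at most $J$ and contributes at most $J$. On the subspace itself, $e_\omega$ can be replaced by its Taylor remainder about $\omega_*$, whose norm is at most $\sqrt t\,(ty)^J/J!$. The subspace therefore contributes at most

$$t^C(1+y)^2\big[(ty)^J/J!\big]^2 .$$

For $J\ge e^2ty$ the bracket is at most $e^{-J}$. Choosing $J=\lceil C(ty+L)\rceil$ proves (23).

We now estimate (21). The region $r<t^{-A'}$ contributes $O(1)$ when $A'$ is large, because $\mathcal N\le t^Cr^{-\beta}$ there. In the remaining region the numerator of (22) is $O(L)$. Summing (23) over dyadic shells gives

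$$C\sum_{j\ge0}L\,4^{-j}(2^jtw+L)=O(L^2).$$

This proves (3) for $b\ge0$.

*The repulsive side.* For $b<0$, the function $d_0$ vanishes at $\omega=-\epsilon_b$, where $\epsilon_b=|b|^{1/\nu}$. Put

$$q(\omega)=\frac{\omega+z_0}{\omega+\epsilon_b+i0},\qquad z_0=e^{i\pi\min(\nu,1/2)} .$$

The quantity $-d/(\omega+\epsilon_b)$ is positive for $\omega<0$. For $\omega>0$ its argument lies in $[0,\pi\max(1-\nu,\frac12)]$, and it is bounded away from zero for $\omega\ge1$. Hence $\arg(-qd)\in[c,\pi]$. The pair $(qd_0,qd)$ therefore satisfies (P1)–(P3) and (16), with the same $\chi$. The preceding proof applies to the determinant of $U'=1-iW_t(1/qd_0)W_t(qf)$.

The determinant we need is that of

$$U=1-iW_t(1/d_0)W_t(f)=1-iW_t(1/qd_0)W_t(q)W_t(f).$$

The kernel of $q-1$ is proportional to $\theta(s)e^{i\epsilon_bs}$. Thus $W_t(q)W_t(f)-W_t(qf)=-PqP_-fP$ has rank one, with a bounded kernel. So $U-U'$ has rank one and norm $O(t)$.

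Both inverses grow at most polynomially. First, $U'^{-1}=1+iW_t(qd)^{-1}W_t(qf)$ has norm $O(t)$. Second, with $F=W_t(f)^{1/2}$ and $V=W_t(1/d_0)$,

$$U^{-1}=1+iVF(1-iFVF)^{-1}F .$$

Here ${\rm Im}\,V\ge0$, so the middle inverse has norm at most one and $\|U^{-1}\|=O(t^2)$. The rank-one determinant formula now gives $|\det U/\det U'|^{\pm1}\le Ct^3$. This factor is absorbed in the error of (3), which completes the proof.

### 5.4. Appendix D: Residue and the moving impurity

Let $b>0$, and suppose $\mu<0$ or $v\ne0$. Near each singular point, $\ell$ is the sum of a Hölder function and an even function $\ell_e$. The Hölder part satisfies (15) with $\varphi$ a positive power. By (14), $\ell_e$ occurs only at $\omega_v$, for $\mu=0$ and $D\le3$:

- For $D<3$, $\ell_e=-(3-D)\ln|y|$. This is real, and its Fourier transform is $(3-D)/2|s|$.
- For $D=3$, $\ell_e=\ln[B_1+B_2\ln(1/|y|)]$ with constants $B_1,B_2$. It has $\varphi=C/|\ln y|$, and its imaginary part has $\varphi=C/\ln^2y$.

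By (15), the logarithm in (17) can be dropped and $\widehat{{\rm Im}\,\chi}$ is integrable. Thus (18) holds with $M=C$. We take $w=A/t$, so that the error in (20) is $O(e^{-A})$.

In the cases covered by (7), $s\hat\ell(s)=O(1/\ln|s|)$, so the integral in (20) converges to $-\ln Z$. In the case of (10), it equals $\frac14(3-D)^2\ln(1/w)+O(1)$.

We next sharpen the estimate of (21). Let $y=\omega-\omega_v$. For $\mu=0$, set $p_w=1+(|y|+w)^{D-3}$ if $D<3$, and $p_w=1+\ln_+[1/(|y|+w)]$ if $D=3$. Otherwise set $p_w=1$. For some $\beta<1$,

$$cp_w\le p\le Cp_w(1+|\omega|)^\nu(1+w/r)^\beta,\qquad \frac{p_w(\omega)}{p_w(\omega')}\le C(1+t|\omega-\omega'|)^\beta .$$

The operator Jensen inequality $W_t(p)^{-1}\le W_t(1/p)$ then gives

$$\mathcal N(\omega)\le\frac{p(\omega)}{\pi^2}\int\frac{\sin^2[(\omega-\omega')t/2]}{(\omega-\omega')^2\,p(\omega')}\,d\omega'\le Ct(1+|\omega|)^\nu(1+w/r)^\beta .$$

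Since $\ell$ has no jump, (22) holds with $L$ replaced by $1$. The right side of (21) is therefore $O(tw)=O(A)$, which proves (10). In the cases covered by (7), $\varphi$ tends to zero at the singular points, so (22) gains a factor that vanishes with $r+w$. The right side of (21) is then $o(1)$ at fixed $A$. Letting $t\to\infty$ and then $A\to\infty$ proves (7).

For (8), first take $v=0$. Equation (15) applies, uniformly in $\epsilon$, with $\varphi=C\min(1,y^\nu/\epsilon)$. For $|s|\ge1$ it gives

$$2\pi is\,\hat\ell(s)=\ln\Big[1+\frac{|s|^{-\nu}}{|s|^{-1}+\epsilon}\Big]+O\big(\min(1,|s|^{-\nu}/\epsilon)\big). \tag{24}$$

Write $l=\ln(1/\epsilon)$. Up to $O(1)$, the logarithm in (24) equals $(1-\nu)\ln s$ for $s<1/\epsilon$, and $l-\nu\ln s$ for $1/\epsilon<s<\epsilon^{-1/\nu}$. Larger $s$ contribute $O(1)$ to (7). Hence

$$-\ln Z=\frac1{4\pi^2}\Big[\frac{(1-\nu)^2}3+\frac{(1-\nu)^3}{3\nu}\Big]l^3+O(l^2)=\frac{(1-\nu)^2}{12\pi^2\nu}\,l^3+O(l^2),$$

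which is (8).

For $\mu=0$ and $\epsilon=\omega_v$, subtract from $\ell$ the part $\ell(\omega)-\ell(2\epsilon)$, smoothly localized to $|\omega-\epsilon|<\epsilon/2$. By (13), the rest obeys (24). The localized part adds $O(\min[\epsilon|s|,1/\ln(2+\epsilon|s|)])$ to $s\hat\ell$, which changes $\ln Z$ by $O(l^2)$.

### 5.5. Appendix E: Expansions of the energy and damping

*Equation (6).* For $4\omega_v<\omega<1$, expanding (13) gives

$$\frac{\bar n}{n_B}-1=\frac{(4-D)\omega_v}{D\omega}+O\Big(\frac{\omega_v^2}{\omega^2}+\omega_v\Big).$$

The ratio $d|_v/d|_{v=0}$ equals $1+[1+O(\omega^{1-\nu})](\bar n/n_B-1)$. This range therefore contributes $(4-D)\omega_v\ln(1/\omega_v)/2\pi D+O(\omega_v)$ to $\kappa(v)-\kappa(0)$.

For $\omega<4\omega_v$, the logarithm of the ratio is bounded by $C+|\ln(\bar n/n_B)|$, whose integral is $O(\omega_v)$. The range $\omega>1$ also contributes $O(\omega_v)$.

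*Equation (9).* Write the integrand of (4) as $\ln(1+\xi)$, with $\xi=2\pi i\rho n_B\mathcal T$. The term linear in $\xi$ gives $in\tilde g+O(\tilde g^2)$. In the rest, rescale $\omega$ by $|z|^{1/\alpha}$, where $z=2\pi ic_D\tilde gT$ and $\alpha=1-\nu\in(\frac12,1)$. Since $|\ln(1+\xi)-\xi|\le C\min(|\xi|,|\xi|^2)$, dominated convergence reduces it to

$$\int_0^\infty\frac{d\omega}{2\pi}\big[\ln(1+z\omega^{-\alpha})-z\omega^{-\alpha}\big]=\frac{z^{1/\alpha}}{2\sin(\pi/\alpha)} .$$

*Equation (12).* Subtract from (11) the term linear in $x$, which equals $in\tilde g$. Split the remaining integral at $u_0$, with $x^2\ll u_0\ll1$. Up to $o(x^2)$, the two parts are

$$\int_0^{u_0}\Big[\ln\Big(1+\frac{2ix}{\sqrt u}\Big)-\frac{2ix}{\sqrt u}\Big]du=2x^2(1+\ln u_0)-4x^2\ln(2ix),$$

$$\int_{u_0}^\infty\frac{x^2u\,du}{2\sinh^2(u/2)}=2x^2(1-\ln u_0).$$

Thus $\kappa=in\tilde g+(2Tx^2/\pi)\ln(e/2ix)+o(x^2)$. Its real and imaginary parts are (12).

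## References

[1] J. Levinsen, M. M. Parish, R. S. Christensen, J. J. Arlt and G. M. Bruun, arXiv:1708.09172.

[2] N.-E. Guenther, P. Massignan, M. Lewenstein and G. M. Bruun, Phys. Rev. Lett. **120**, 050405 (2018).

[3] B. Field, J. Levinsen and M. M. Parish, Phys. Rev. A **101**, 013623 (2020).

[4] D. Dzsotjan, R. Schmidt and M. Fleischhauer, Phys. Rev. Lett. **124**, 223401 (2020).

[5] Z. Z. Yan, Y. Ni, C. Robens and M. W. Zwierlein, Science **368**, 190 (2020).

[6] J. Etrych et al., *Fate of an impurity strongly interacting with a thermal Bose gas*, arXiv:2508.06493.

[7] V. Pastukhov, *Polaron in the dilute critical Bose condensate*, arXiv:1711.00712.

[8] I. Klich, arXiv:cond-mat/0209642.

[9] M. Drescher, M. Salmhofer and T. Enss, arXiv:2011.06385 and arXiv:2403.13582.

[10] O. Hryhorchak, G. Panochko and V. Pastukhov, arXiv:2504.09619.

[11] R. Schmidt, M. Knap, D. A. Ivanov, J.-S. You, M. Cetina and E. Demler, arXiv:1702.08587.

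[12] M. E. Fisher and R. E. Hartwig, Adv. Chem. Phys. **15**, 333 (1968).

[13] P. Deift, A. Its and I. Krasovsky, arXiv:0905.0443; K. K. Kozlowski, arXiv:0805.3902.

[14] J. S. Geronimo and K. M. Case, J. Math. Phys. **20**, 299 (1979); A. Borodin and A. Okounkov, Integr. Equ. Oper. Theory **37**, 386 (2000).

[15] E. L. Basor and H. Widom, Integr. Equ. Oper. Theory **37**, 397 (2000); E. L. Basor and Y. Chen, arXiv:math/0202062.

[16] F. Ares, J. G. Esteve, F. Falceto and Z. Zimborás, arXiv:1902.07540.
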